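\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\title{Posets from Well-Ordered Framing Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\Pos}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\begin{abstract}
A framing of a directed acyclic graph induces a triangulation of its unit flow polytope whose dual graph is the Hasse diagram of a lattice. Berggren extended framing triangulations to arbitrary integer netflows and conjectured that the dual graph is the Hasse diagram of a poset whenever the framing is well-ordered. We prove this conjecture in a stronger form. Choose, in any way, a positive side of each hyperplane spanned by a wall of the triangulation. Then directing every dual edge toward the positive side gives a Hasse diagram. In particular, every maximal simplex is the minimum of such a poset whose linear extensions are shellings and whose cover relations compute the $h^*$-polynomial. For unit flows, one of these posets is the framing lattice.
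\end{abstract}

\maketitle

\section{Introduction}

We first describe the problem and the method, and then state the results.

\subsection{Overview of the main ideas}

Danilov, Karzanov, and Koshevoy~\cite{DKK} showed that a \textbf{framing} of a directed acyclic graph (DAG), meaning an ordering of the edges entering and leaving each internal vertex, induces a unimodular triangulation of its polytope of unit flows. Von Bell and Ceballos~\cite{vBC} proved that the dual graph of this triangulation is the Hasse diagram of a lattice. These \textbf{framing lattices} include the Tamari lattice, the weak order on permutations, and many of their generalizations.

For other netflow vectors the theory is more recent. Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{DHY} treat netflows with one negative entry. Berggren~\cite{Planar} constructs triangulations and posets under a planarity hypothesis. In~\cite{Arb}, Berggren defines framing triangulations for all integer flow polytopes and shows that their dual graphs need not be Hasse diagrams. He then singles out the \textbf{well-ordered} framings, a class containing the settings of~\cite{DKK,DHY,Planar}, and conjectures~\cite[Section 1.1]{Arb} that for these the dual graph is always the Hasse diagram of a poset generalizing the framing lattice. We prove this conjecture.

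If a triangulation is cut out by a hyperplane arrangement, one obtains a poset as in Edelman's poset of regions~\cite{Ed}. One fixes the direction in which each hyperplane may be crossed, and no directed walk can undo a crossing. Framing triangulations are not of this kind in general. For example, the Tamari lattice has pentagons, whereas the dual graph of an arrangement is bipartite. We show that enough of the arrangement argument survives when the coordinates are introduced one at a time.

We follow a particle through a flow from each source, starting all particles at the same height. The early part of a trajectory depends only on the early part of the flow. As a result, the triangulation projects to a tower of smaller triangulations, in which the dimension drops by at most one at each step. Over a maximal simplex of one level lies a linearly ordered stack of simplices of the next. The main technical result, Proposition~\ref{prop:common}, says that between any two walls joining neighboring stacks there is a single hyperplane which cuts both stacks.

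\subsection{Results on Hasse diagrams}

Let $\F$ be a flow polytope with a well-ordered framing triangulation $\T$. A \textbf{wall} is a common facet of two maximal simplices. A \textbf{coorientation} is a choice of a positive side for each hyperplane of the affine hull $\aff\F$. The choices for different hyperplanes are unrelated. A coorientation directs each edge of the dual graph toward the positive side of its wall.

\begin{thmIntro}[Theorem~\ref{thm:hasse}]\label{A}
For every coorientation, the directed dual graph of a well-ordered framing triangulation is the Hasse diagram of a poset.
\end{thmIntro}

The word ``poset'' cannot be replaced by ``lattice,'' even for a well-chosen orientation.

\begin{example}\label{ex:intro}
Let two unit sources feed a vertex which has three outgoing edges, all leading to the same sink. Let $y_1$ be the flow on the lowest of these edges and $y_2$ the total flow on the lowest two. The flow polytope is the triangle $0\leq y_1\leq y_2\leq2$. The lines $y_1=1$, $y_2=1$, and $y_2=y_1+1$ cut it into the four triangles of its framing triangulation. The dual graph is $K_{1,3}$. In any orientation each leaf is minimal or maximal, so no orientation gives a lattice.
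\end{example}

\subsection{Results on shellings and framing lattices}

Call a point $q$ in the relative interior of $\F$ \textbf{generic} if it lies on no hyperplane spanned by a wall. Let $\Pos_q$ be the poset obtained by directing all dual edges away from $q$.

\begin{thmIntro}[Theorems~\ref{thm:shell} and~\ref{thm:unit}]\label{B}
The simplex containing $q$ is the minimum of $\Pos_q$, and every linear extension of $\Pos_q$ is a shelling of $\T$. The coefficient of $t^j$ in the $h^*$-polynomial of $\F$ counts the elements of $\Pos_q$ which cover exactly $j$ elements. If $\F$ is a unit flow polytope, then $\Pos_q$ is the framing lattice for a suitable $q$.
\end{thmIntro}

\subsection*{Structure of the Paper}

Section~\ref{sec:back} recalls well-ordered framings. Section~\ref{sec:alg} describes the triangulation by trajectories, and Section~\ref{sec:tower} constructs the tower. In Section~\ref{sec:walls} we study its walls and prove Theorem~\ref{A}. Section~\ref{sec:app} proves Theorem~\ref{B}.

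\section{Background on Framing Triangulations}\label{sec:back}

\subsection{Framed networks}

\begin{defn}
A \textbf{framed network} consists of
\begin{enumerate}
\item a finite DAG $G=(V,E)$ without isolated vertices, with sources $s_1,\dots,s_m$ and possibly with parallel edges;
\item an integer netflow vector $\mathbf a$ which is $1$ at each source, negative at each sink, and $0$ at all other vertices, which are called \textbf{internal}; and
\item a total order on the outgoing edges $\out(v)$ of each non-sink $v$, and on the incoming edges $\inn(v)$ of each internal vertex $v$.
\end{enumerate}
Its \textbf{flow polytope} $\F$ is the set of $x\in\R_{\geq0}^E$ whose outflow minus inflow at each vertex $v$ is $\mathbf a_v$. We assume that $\F$ is nonempty.
\end{defn}

The framed augmentations of~\cite{Arb} are framed networks, and they realize every integer flow polytope up to integral equivalence. They also carry an order on the sources, which plays no role in the well-ordered case.

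A \textbf{route} is a directed path from a source to a sink. Its indicator vector is $\I(p)\in\R^E$. Let $p$ and $p'$ be routes through a non-sink $v$. We write $p<_v^+p'$ if, when followed forward from $v$, they separate and $p$ takes the lower outgoing edge at the first separation. For internal $v$, we define $p<_v^-p'$ in the same way by following the routes backward and comparing incoming edges. In particular, $<_{s_i}^+$ is a total order on the routes from $s_i$, which we denote by $<$.

The routes $p$ and $p'$ are \textbf{incompatible} if, possibly after exchanging them, $p<_v^-p'$ and $p'<_v^+p$ at some internal vertex $v$. A \textbf{clique} is a set of pairwise compatible routes. Identifying all sources and identifying all sinks changes neither routes nor compatibility, so the following result applies to framed networks.

\begin{thm}[{\cite[Theorem 1]{DKK}}]\label{thm:dkk}
Every $x\in\R_{\geq0}^E$ which is conserved at the internal vertices has a unique expression $x=\sum_{p\in K}\alpha_p\I(p)$ with $K$ a clique and all $\alpha_p>0$.
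\end{thm}

\subsection{Layerings and well-ordered framings}

\begin{defn}[{\cite{Arb}}]
A \textbf{layering} is a clique $L=\{L_1,\dots,L_m\}$ such that $L_i$ starts at $s_i$ and $\I(L):=\sum_i\I(L_i)$ lies in $\F$. The network is \textbf{well-ordered} if, for each $i$, the sink of $L_i$ is the same for all layerings $L$. Layerings $L$ and $M$ are \textbf{noncrossing} if $L\cup M$ is a clique and either $L_i\leq M_i$ for all $i$ or $M_i\leq L_i$ for all $i$.
\end{defn}

We call a set of pairwise noncrossing layerings a \textbf{chain}. It is totally ordered by componentwise comparison. By~\cite[Theorem 1 and Proposition 2 of the introduction]{Arb}, the \textbf{framing triangulation} of a well-ordered framed augmentation is
\[
\T=\big\{\operatorname{conv}\{\I(L):L\in C\}\ :\ C\text{ is a chain}\big\}.
\]
We use this formula as the definition of $\T$ for every well-ordered framed network. That it is a triangulation will also follow from Proposition~\ref{prop:layers}.

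From now on the network is well-ordered. We delete the edges which carry zero flow throughout $\F$, together with any vertices which become isolated. This does not change the layerings. Every point of the relative interior $\relint\F$ is then positive on every edge.

The \textbf{carrier} of a point in a triangulated polytope is the simplex containing it in its relative interior. The \textbf{dual graph} has a vertex for each maximal simplex and an edge for each wall. Recall that a directed graph is a Hasse diagram precisely when it has no directed cycle and each edge is the only directed walk from its tail to its head.

\section{Trajectories and Layerings}\label{sec:alg}

The following rule is the flow algorithm of~\cite[Section 5 and Appendix A]{Gentle}, written for vertices of arbitrary degree. We prove the properties that we need.

For $x\in\F$ and a non-sink $v$, let $x(v)$ be the outflow of $v$. For an edge $e$ from $u$ to $w$, put
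\[
o_e(x)=\sum_{e'<e\text{ in }\out(u)}x(e'),\qquad
b_e(x)=\sum_{e'<e\text{ in }\inn(w)}x(e'),
\]
where $b_e$ is defined only if $w$ is internal.

\begin{defn}
A \textbf{particle} at a non-sink $u$ has a \textbf{height} $h\in[0,x(u))$. It leaves $u$ along the unique edge $e$ with
\begin{equation}\label{eq:move}
o_e(x)\leq h<o_e(x)+x(e).
\end{equation}
If the head of $e$ is internal, the particle arrives there at height $h-o_e(x)+b_e(x)$. For $\tau\in[0,1)$, let $p_i^x(\tau)$ be the route followed by the particle starting from $s_i$ at height $\tau$, and let $L^x(\tau)=\{p_1^x(\tau),\dots,p_m^x(\tau)\}$.
\end{defn}

At an internal vertex $w$, the intervals $[b_e,b_e+x(e))$ for $e\in\inn(w)$ partition $[0,x(w))$. Thus the motion is \textbf{reversible}: each position is visited by exactly one particle starting from a source.

\begin{lemma}\label{lem:traj}
Let $x\in\F$.
\begin{enumerate}
\item Each $p_i^x$ is a weakly increasing, right-continuous step function. If $Nx$ is integral for a positive integer $N$, its jumps lie in $\frac1N\mathbb Z$.
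\item The routes $p_i^x(\tau)$, over all $i$ and $\tau$, form a clique.
\item $x=\sum_i\int_0^1\I(p_i^x(\tau))\,d\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:move}, the starting heights which produce a given route form an interval $[\alpha,\beta)$ whose endpoints are integer combinations of the edge flows.

Consider two particles at the same vertex with heights $h<h'$. Whether we follow them forward or backward, their heights differ by $h'-h$ for as long as they use the same edges. If they separate, the lower particle uses the lower edge. This proves monotonicity and compatibility.

By reversibility, each height satisfying~\eqref{eq:move} is visited exactly once. Since the motion is by translations, the starting heights of the particles using $e$ have total length $x(e)$. This proves (3).
\end{proof}

\begin{prop}\label{prop:layers}
For $x\in\F$, the values of $L^x$ are layerings and form a chain. Suppose that $x=\sum_{j=0}^r\lambda_j\I(L^j)$ is a convex combination over a chain $L^0<\dots<L^r$. Then
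\[
L^x(\tau)=L^j\qquad\text{for}\qquad\lambda_0+\dots+\lambda_{j-1}\leq\tau<\lambda_0+\dots+\lambda_j.
\]
\end{prop}
\begin{proof}
Let $K$ be the clique of Lemma~\ref{lem:traj}. For $p\in K$, let $\alpha_p>0$ be the length of the interval of starting heights which produce $p$. Regard $K$ as the edge set of a bipartite multigraph on the sources and sinks. The weights $\alpha_p$ sum to $1$ at each source and to $-\mathbf a_t$ at each sink $t$. The incidence matrix of a bipartite graph is totally unimodular, so $\alpha$ is a convex combination of nonnegative integer weightings with the same sums. Each such weighting is a layering. Hence every route of $K$ belongs to a layering, and its sink is the one prescribed for its source by well-orderedness. It follows that every $L^x(\tau)$ is a layering. These layerings form a chain by Lemma~\ref{lem:traj}.

For the second statement, Theorem~\ref{thm:dkk} shows that the set $\{\tau:p_i^x(\tau)=p\}$ has length $\sum_{j:L_i^j=p}\lambda_j$ for each route $p$ from $s_i$. A weakly increasing, right-continuous step function is determined by the lengths of its level sets.
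\end{proof}

Thus every $x\in\F$ is, in exactly one way, a positive convex combination of the indicator vectors of a chain. This says that $\T$ is a triangulation. Moreover, if $Nx$ is integral, then the coefficients lie in $\frac1N\mathbb Z$.

\section{A Tower of Triangulations}\label{sec:tower}

Fix a total order on $V$ in which the tail of every edge precedes its head.

\begin{defn}
A \textbf{corner} at a non-sink $v$ is a pair of consecutive edges of $\out(v)$. List the corners as $c_1,\dots,c_n$, first by the order of their vertices and then from bottom to top at each vertex. If $c_k=(e^-,e)$ with $e^-<e$, put $y_k(x)=o_e(x)$. A route through the vertex of $c_k$ passes \textbf{below} $c_k$ if it leaves by an edge lower than $e$, and \textbf{above} $c_k$ otherwise. Put
\[
\pi_k(x)=(y_1(x),\dots,y_k(x)),\qquad P_k=\pi_k(\F).
\]
For routes with the same source, write $p\equiv_kp'$ if, for each $j\leq k$, they both miss the vertex of $c_j$, both pass below $c_j$, or both pass above $c_j$.
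\end{defn}

\begin{lemma}\label{lem:causal}
Let $x\in\F$.
\begin{enumerate}
\item If the tail of $e$ precedes the vertex of $c_k$, then $x(e)$ is an affine function of $\pi_{k-1}(x)$. The map $\pi_n$ is injective on $\aff\F$.
\item The $\equiv_k$-class of $p_i^x(\tau)$ depends only on $i$, $\tau$, and $\pi_k(x)$.
\item Layerings $L,M$ satisfy $\pi_k(\I(L))=\pi_k(\I(M))$ if and only if $L_i\equiv_kM_i$ for all $i$.
\item Each $\equiv_k$-class is an interval in the order on the routes from its source.
\end{enumerate}
\end{lemma}
\begin{proof}
The outflow of a non-sink is either $1$ or its inflow, and the corner coordinates at that vertex determine how it is divided. Induction along $V$ gives (1).

Let $v$ be the vertex of $c_j$, where $j\leq k$. Whether a particle reaches $v$, and at what height, depends only on the flows on edges whose tails precede $v$. It passes below $c_j$ precisely when this height is less than $y_j(x)$. So (2) follows from (1).

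The number $y_j(\I(L))$ counts the routes of $L$ which pass below $c_j$. This proves the ``if'' direction of (3). For the converse apply (2), noting that $L^{\I(L)}(0)=L$ by Proposition~\ref{prop:layers}.

For (4), let $p<r<p'$ with $p\equiv_kp'$, and let $u$ be the vertex where $p$ and $p'$ first separate. Then $r$ agrees with them up to $u$, and leaves $u$ by an edge weakly between theirs. Some corner at $u$ lies between $p$ and $p'$, and its index must exceed $k$. Hence each of $c_1,\dots,c_k$ lies either at a vertex preceding $u$, or at $u$ and not between $p$ and $p'$. At all these corners $r$ behaves like $p$.
\end{proof}

Let $z\in P_k$ and choose $x\in\F$ with $\pi_k(x)=z$. By Lemma~\ref{lem:causal}, the step function
\[
\Lambda_z(\tau)=\pi_k\big(\I(L^x(\tau))\big)
\]
depends only on $z$. Let $B_k(z)\subset(0,1)$ be its set of jumps, which we call \textbf{breakpoints}. These are the heights at which the $\equiv_k$-class of some $p_i^x$ changes.

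\begin{prop}\label{prop:tower}
The collection $\T_k=\{\pi_k(\sigma):\sigma\in\T\}$ is a triangulation of $P_k$, and the carrier of $z\in P_k$ has dimension $|B_k(z)|$. Forgetting the last coordinate maps vertices of $\T_k$ to vertices of $\T_{k-1}$ and simplices onto simplices.
\end{prop}
\begin{proof}
Suppose that $z=\sum_u\mu_uu$ is a convex combination of the distinct points $u=\pi_k(\I(L))$ arising from the layerings $L$ of a chain. Lift it to a convex combination over that chain. By Proposition~\ref{prop:layers}, $\mu_u$ is the length of $\Lambda_z^{-1}(u)$. So the coefficients depend only on $z$, and not on the chain.

This uniqueness implies that the points arising from one chain are affinely independent and that any two of the resulting simplices meet in a common face. They cover $P_k$ because $\T$ covers $\F$. The vertices of the carrier of $z$ are the values of $\Lambda_z$. By Lemma~\ref{lem:traj}(1) and Lemma~\ref{lem:causal}(3),(4), each level set of $\Lambda_z$ is an intersection of $m$ intervals, and hence is an interval. There are therefore $|B_k(z)|+1$ values. The last statement follows from the construction.
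\end{proof}

Note that $P_0$ is a point and that $\pi_n$ identifies $\T$ with $\T_n$.

\section{Walls and Hasse Diagrams}\label{sec:walls}

\subsection{Breakpoints}

Let $R$ be a directed path between non-sinks, possibly with no edges. A particle follows $R$ \textbf{cleanly} if it follows $R$ and both inequalities in~\eqref{eq:move} are strict on each edge of $R$. Its height then changes by
\[
d_R(x)=\sum_{e\in R}\big(b_e(x)-o_e(x)\big).
\]
Suppose that $R$ ends at the vertex of $c_k$. By Lemma~\ref{lem:causal}(1), $d_R$ is an affine function of $\pi_{k-1}(x)$, and following $R$ cleanly is an open condition on $\pi_{k-1}(x)$ and the starting height. We say that a particle starting from a source \textbf{hits} $c_k$ if it cleanly follows a path to the vertex of $c_k$ and arrives at height $y_k(x)$.

\begin{lemma}\label{lem:hit}
Let $x\in\relint\F$ and $\tau\in(0,1)$. A particle starting from a source at height $\tau$ hits at most one corner. Moreover, $\tau\in B_k(\pi_k(x))$ if and only if one of these $m$ particles hits a corner $c_j$ with $j\leq k$.
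\end{lemma}
\begin{proof}
If the inequalities~\eqref{eq:move} are strict along the entire route of a particle, then it hits no corner, and all nearby particles follow the same route.

Otherwise, consider the first edge $e$ on which strictness fails. The particle arrives cleanly at the tail $u$ of $e$, at a height $h$ with $0<h=o_e(x)$. Thus $e$ has a predecessor $e^-$ in $\out(u)$, and the particle hits the corner $c_j=(e^-,e)$. It hits no other corner: it has now stopped moving cleanly, and the corners at $u$ have distinct heights because $x$ is positive.

Slightly lower particles follow the same path to $u$ and leave along $e^-$. Thus $c_j$ is the first corner at which their routes behave differently. The $\equiv_k$-class changes at $\tau$ precisely when $j\leq k$.
\end{proof}

\subsection{Stacks}

If $\dim P_k=\dim P_{k-1}$, then forgetting the last coordinate is an affine isomorphism carrying $\T_k$ to $\T_{k-1}$. In this subsection we assume instead that $\dim P_k=\dim P_{k-1}+1$, so that
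\[
\aff P_k=\aff P_{k-1}\times\R.
\]
We write points as $(z,h)$. The geometry is that of the chimney construction in~\cite{HPPS}.

Call a simplex of $\T_k$ \textbf{vertical} if two of its vertices have the same projection, and \textbf{flat} otherwise. The carrier of $(z,h)$ projects onto the carrier of $z$, and $B_{k-1}(z)\subseteq B_k(z,h)$. Proposition~\ref{prop:tower} therefore gives
\begin{equation}\label{eq:flat}
(z,h)\text{ has a flat carrier}\quad\Longleftrightarrow\quad B_k(z,h)=B_{k-1}(z).
\end{equation}

A maximal simplex of $\T_k$ projects onto a maximal simplex $A$ of $\T_{k-1}$, and exactly two of its vertices are identified. It is therefore the region over $A$ between the graphs of two affine functions. Its two flat facets are these graphs, and its other facets are vertical.

The fibers of $P_k$ are intervals, and distinct maximal simplices have disjoint interiors. Hence there are affine functions $g_0,\dots,g_r$, with $g_0<\dots<g_r$ on $\relint A$, such that the maximal simplices over $A$ are
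\[
\sigma_a=\{(z,h):z\in A,\ g_{a-1}(z)\leq h\leq g_a(z)\},\qquad1\leq a\leq r.
\]
We call this sequence the \textbf{stack} over $A$. A flat wall joins consecutive members of one stack. A vertical wall projects onto a wall of $\T_{k-1}$, and joins the stacks on its two sides. In particular, each stack induces a path in the dual graph.

The next lemma shows that through every interior point with a flat carrier there passes a piece of hyperplane consisting of such points.

\begin{lemma}\label{lem:local}
Suppose that $(z,h)\in\relint P_k$ has a flat carrier. There is an affine function $g$ on $\aff P_{k-1}$ with $g(z)=h$ such that $(z',g(z'))$ has a flat carrier for all $z'\in\aff P_{k-1}$ sufficiently close to $z$.
\end{lemma}
\begin{proof}
Every point of $\relint P_k$ lifts to $\relint\F$, so Lemma~\ref{lem:hit} applies at $(z,h)$ and at all nearby points. Fix such a lift of $(z,h)$ and let $v$ be the vertex of $c_k$. Follow the particle at $v$ of height $h$ backward for as long as it stays in the interiors of the edge intervals. Let $R$ be the path traversed and $u$ its initial vertex. The height at $u$ lies strictly between $0$ and the outflow of $u$. There are two cases.

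\textbf{Case I: $u$ is internal.} The height at $u$ is $b_f$ for an edge $f\in\inn(u)$ which is not the lowest. Put
\begin{equation}\label{eq:I}
g=b_f+d_R.
\end{equation}
By Lemma~\ref{lem:causal}(1), this is an affine function of the first $k-1$ coordinates. For $z'$ near $z$, the particle at $u$ of height $b_f(z')$ still follows $R$ cleanly, and it arrives at height $g(z')$. It entered $u$ at an endpoint of the interval of $f$. By reversibility, no particle from a source hits $c_k$ at the point $(z',g(z'))$. Lemma~\ref{lem:hit} gives $B_k(z',g(z'))=B_{k-1}(z')$.

\textbf{Case II: $u$ is a source.} The particle starts at a height $\tau\in(0,1)$ and hits $c_k$. Thus $\tau\in B_k(z,h)$, and this set equals $B_{k-1}(z)$ by~\eqref{eq:flat}. Hence some particle starting at height $\tau$ hits a corner $c_j$ with $j<k$, say along the path $R'$. Put
\begin{equation}\label{eq:II}
\theta=y_j-d_{R'},\qquad g=\theta+d_R.
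\end{equation}
These are affine functions of the first $k-1$ coordinates, with $\theta(z)=\tau$ and $g(z)=h$. For $z'$ near $z$, both paths are still followed cleanly from the starting height $\theta(z')$. The path $R'$ shows that $\theta(z')\in B_{k-1}(z')$. At the point $(z',g(z'))$, the particle following $R$ hits $c_k$, and by reversibility it is the only one that does. So again $B_k(z',g(z'))=B_{k-1}(z')$.

In both cases the result follows from~\eqref{eq:flat}.
\end{proof}

\begin{prop}\label{prop:common}
Let $A$ and $A'$ be maximal simplices of $\T_{k-1}$ with a common wall $W$. Let $w_1$ and $w_2$ be distinct vertical walls of $\T_k$ over $W$. Then there is an affine function whose graph contains, in each of the two stacks over $A$ and $A'$, a flat wall lying between the simplices which contain $w_1$ and $w_2$.
\end{prop}
\begin{proof}
Choose $z\in\relint W$. The vertical line over $z$ meets $w_1$ and $w_2$ in segments of positive length with disjoint interiors. We may assume that the segment of $w_1$ is the lower one. Let $(z,h)$ be its upper endpoint. The midpoints of the two segments lie in the relative interiors of walls, and hence in $\relint P_k$. By convexity, $(z,h)\in\relint P_k$.

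Write the stack over $A$ as above, with $w_1\subset\sigma_a$ and $w_2\subset\sigma_b$. Then $a<b$ and
\begin{equation}\label{eq:between}
g_{a-1}(z)<g_a(z)=h\leq g_{b-1}(z)<g_b(z).
\end{equation}
The point $(z,h)$ lies on the upper facet of $\sigma_a$, so its carrier is flat. Let $g$ be the function given by Lemma~\ref{lem:local}.

A point with a flat carrier is not interior to a maximal simplex. Hence, at every $z'\in\relint A$ near $z$, the function $g$ agrees with one of $g_0,\dots,g_r$. A nonempty open set is not covered by finitely many proper affine subspaces, so $g=g_i$ for some $i$. Since $g_i(z)=h$, the inequalities~\eqref{eq:between} give $a\leq i\leq b-1$. Thus the graph of $g$ contains a flat wall between $\sigma_a$ and $\sigma_b$.

The function $g$ was obtained from the point $(z,h)$ alone, so the same argument applies to the stack over $A'$ with the same $g$.
\end{proof}

\subsection{Proof of the conjecture}

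\begin{thm}\label{thm:hasse}
For every coorientation, the directed dual graph of $\T$ is a Hasse diagram.
\end{thm}
\begin{proof}
A hyperplane of $\aff P_k$ pulls back to a hyperplane of $\aff\F$, and so inherits a positive side. This directs the dual graph $\Gamma_k$ of $\T_k$. We show by induction that every $\Gamma_k$ is a Hasse diagram. The graph $\Gamma_0$ has one vertex, and $\Gamma_k\cong\Gamma_{k-1}$ if $\dim P_k=\dim P_{k-1}$.

Suppose that the dimension increases. A vertical wall is crossed in the same direction as its projection. Hence a directed walk in $\Gamma_k$ projects to a directed walk in $\Gamma_{k-1}$ once the steps within stacks are omitted.

If a directed walk begins and ends in the same stack, then its projection is closed, and is therefore constant by induction. The walk then stays in that stack. A stack is a path in which each edge has only one direction, so the walk cannot turn around. This excludes directed cycles. It also shows that an edge within a stack is the only directed walk from its tail to its head.

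Now let $\sigma\to\sigma'$ cross a vertical wall $w_1$ over an edge $A\to A'$, and let $\gamma$ be any directed walk from $\sigma$ to $\sigma'$. By induction, its projection is the single edge $A\to A'$. So $\gamma$ moves within the stack over $A$, crosses one vertical wall $w_2$, and then moves within the stack over $A'$.

If $w_2=w_1$, the first and last parts of $\gamma$ are closed and hence trivial, as required. If $w_2\neq w_1$, then $\gamma$ travels from $w_1$ to $w_2$ in the first stack and from $w_2$ back to $w_1$ in the second. It therefore crosses the hyperplane of Proposition~\ref{prop:common} once upward and once downward. This is impossible, since every step goes toward the positive side of its wall.
\end{proof}

\section{Shellings and Framing Lattices}\label{sec:app}

\subsection{Shellings and the $h^*$-polynomial}

Let $q\in\relint\F$ be generic. For each hyperplane spanned by a wall, take the positive side to be the side not containing $q$. Theorem~\ref{thm:hasse} gives the poset $\Pos_q$. The next proof applies the standard half-open decomposition of a triangulation (see~\cite{KV}); Theorem~\ref{thm:hasse} lets us read its terms as cover relations.

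\begin{thm}\label{thm:shell}
The simplex containing $q$ is the minimum of $\Pos_q$, and every linear extension of $\Pos_q$ is a shelling of $\T$. If $\operatorname{cov}(\sigma)$ is the number of elements covered by $\sigma$, then
\[
\sum_{N\geq0}|N\F\cap\mathbb Z^E|\,t^N
=\frac{\sum_{\sigma\in\Pos_q}t^{\operatorname{cov}(\sigma)}}{(1-t)^{\dim\F+1}}.
\]
\end{thm}
\begin{proof}
We identify simplices with their vertex sets. The barycentric coordinates of $q$ with respect to a maximal simplex $\sigma$ are nonzero. Let $D(\sigma)$ be the set of vertices at which they are negative. The facet opposite such a vertex separates $\sigma$ from $q$, so it is not on the boundary of $\F$. These facets are exactly the walls whose edges point into $\sigma$. By Theorem~\ref{thm:hasse}, $|D(\sigma)|=\operatorname{cov}(\sigma)$. Only the simplex containing $q$ has $D(\sigma)=\emptyset$, so it is the minimum.

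Let $\Phi$ be a nonempty face of $\T$ and let $x\in\relint\Phi$. For all small $\varepsilon>0$, the point $x+\varepsilon(q-x)$ is interior to one and the same maximal simplex. Comparing barycentric coordinates, we see that this is the unique $\sigma$ with
\[
D(\sigma)\subseteq\Phi\subseteq\sigma.
\]
Thus the intervals $[D(\sigma),\sigma]$ partition the faces of $\T$, including the empty face.

If another maximal simplex $\sigma'$ contains $\Phi$, then some vertex of $D(\sigma')$ lies outside $\Phi$. Crossing the opposite wall gives a smaller element which still contains $\Phi$. Repeating this, we find that $\sigma<\sigma'$. Hence, in any linear extension, the faces first contributed by $\sigma$ are exactly those in $[D(\sigma),\sigma]$. This is the condition for a shelling.

By the remark after Proposition~\ref{prop:layers}, each lattice point of $N\F$ is uniquely a positive integer combination of the vertices of a face, with coefficients summing to $N$. The left-hand side of the formula is therefore $\sum_\Phi(t/(1-t))^{|\Phi|}$. Summing over each interval $[D(\sigma),\sigma]$ gives the right-hand side.
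\end{proof}

In Example~\ref{ex:intro}, every choice of $q$ gives one minimum and three elements which each cover one element. The $h^*$-polynomial is $1+3t$. The walls $y_1=1$ and $y_2=1$ have the form~\eqref{eq:I}, and the wall $y_2=y_1+1$ has the form~\eqref{eq:II}.

\subsection{Unit flow polytopes}

Suppose that $m=1$. Then there is one sink, layerings are routes, chains are cliques, and $\T$ is the triangulation of~\cite{DKK}. Adjacent maximal cliques $\sigma$ and $\sigma'$ differ by exchanging a route $p\in\sigma$ for an incompatible route $p'\in\sigma'$. In the framing lattice of~\cite{vBC}, up to a global reversal depending on conventions, $\sigma'$ covers $\sigma$ when
\begin{equation}\label{eq:rotate}
p<_v^-p'\quad\text{and}\quad p'<_v^+p
\end{equation}
at some internal vertex $v$.

\begin{thm}\label{thm:unit}
If $m=1$, then $\Pos_q$ is the framing lattice for some generic $q$.
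\end{thm}
\begin{proof}
Let $w$ be a wall of $\T$ and let $x\in\relint w$. As we descend the tower, the image of $w$ remains a wall until it becomes a flat wall of some $\T_k$ with $\dim P_k=\dim P_{k-1}+1$. This must happen, since $\T_0$ has no walls. Apply Lemma~\ref{lem:local} at $\pi_k(x)$. Near this point, the points with flat carriers are those of the wall, so $w$ spans the hyperplane $y_k=g$.

Case II cannot occur, since with one source it would make one particle hit two corners. Thus $g=b_f+d_R$, where $R$ runs from an internal vertex $u$ to the vertex $v$ of $c_k$, and $f$ is not the lowest edge of $\inn(u)$.

Take a flow near $x$ with $y_k<g$. A particle at $v$ with height between $y_k$ and $g$ entered $u$ by an edge lower than $f$, followed $R$, and passes above $c_k$. Let $p$ be its route. For a nearby flow with $y_k>g$, a particle with height between $g$ and $y_k$ entered $u$ by $f$, followed $R$, and passes below $c_k$. Let $p'$ be its route. These routes satisfy~\eqref{eq:rotate}. Being incompatible, they are the routes exchanged across $w$. So the framing lattice directs this dual edge from the side $y_k<g$ to the side $y_k>g$.

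It remains to find a point $q$ which satisfies all the inequalities $y_k<b_f+d_R$. We define $q$ by dividing the outflow of each non-sink $s$ in turn, in the order on $V$. Let $\delta_s$ be the least flow on an edge whose tail precedes $s$, or $1$ if there is no such edge. Give every edge of $\out(s)$ positive flow, in such a way that the edges other than the highest carry a total of $\eta_s<\delta_s/|V|$. The resulting flow $q$ is positive, so it lies in $\relint\F$.

Since $f$ is not lowest in $\inn(u)$, we have $b_f(q)\geq\delta_s$ for every vertex $s$ of $R$. The negative terms of $d_R(q)-y_k(q)$ involve only edges which leave a vertex of $R$ and are not highest there. Hence
\[
b_f(q)+d_R(q)-y_k(q)\ \geq\ b_f(q)-\sum_{s\text{ on }R}\eta_s\ >\ 0.
\]
Thus $q$ is generic, and directing the dual edges away from $q$ gives the framing lattice.
\end{proof}

\end{document}
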